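\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\cwm}{\textup{\textsc{CWM}}}
\newcommand{\rrcwm}{\textup{\textsc{RR-CWM}}}
\newcommand{\rrcwq}{\textup{\textsc{RR-CWQ}}}

\title{Facility Location Mechanism Design:\\ Beyond The Median Via Random Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strategic agents report points in Euclidean space, and a mechanism must place one facility with small total distance to them while giving no agent a reason to lie. The best known approximation ratios all come from the coordinate-wise median: $\frac4\pi\approx1.273$ in $\R^2$ after a random rotation (Barak 2026), and $\sqrt{6\sqrt3-8}\approx1.547$ uniformly over all dimensions (Gravin and Jia 2025). We improve both by replacing the median with a random quantile near it. The resulting mechanism, RR-CWQ, is anonymous and universally strategyproof.

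We prove three results.
\begin{enumerate}
\item \textbf{Below $\frac4\pi$ in the plane.} In $\R^2$, RR-CWQ has expected approximation ratio less than $1.223$. This answers an open question of Barak.
\item \textbf{Below the deterministic barrier in high dimension.} In every $\R^d$, RR-CWQ has expected approximation ratio less than $1.504$, even without the rotation. No deterministic strategyproof mechanism beats $\sqrt{6\sqrt3-8}$ uniformly over populations and dimensions (Jia 2026), so randomization also helps in all large dimensions.
\item \textbf{The limits of order statistics.} Every mechanism that returns order statistics in some frame, with the ranks and the frame drawn independently of the reports, has ratio at least $\frac12+\frac2\pi\approx1.137$ in $\R^2$ and at least $\sqrt2-O(1/d)$ in $\R^d$.
\end{enumerate}
\end{abstract}

\section{Intro}

Single facility location is a basic test case for mechanism design without money~\cite{PT}. Each of $n$ agents reports a point of $\R^d$ and pays her distance to the chosen facility. The designer wants truthful reports and a sum of distances close to the minimum.

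On the line, the median achieves both goals exactly~\cite{Moulin,PT}. In higher dimensions, the coordinate-wise median ($\cwm$) is still strategyproof but is no longer optimal. Its approximation ratio is $\sqrt2$ in the plane~\cite{Meir,GH}. In $\R^d$ it is at most $\sqrt{6\sqrt3-8}\approx1.547$, and it tends to this value as $d$ grows~\cite{GJ}. Deterministic mechanisms can do no better: for each fixed $d$, as $n\to\infty$, the best deterministic ratio converges to the worst-case ratio of $\cwm$ over all populations~\cite{Jia}.

Barak~\cite{Barak} broke this barrier in the plane. He showed that $\cwm$ in a uniformly random frame ($\rrcwm$) has ratio exactly $\frac4\pi$, and that mechanisms which always return a reported point cannot go below $\frac4\pi$. He asked whether any mechanism can. In high dimension he placed the ratio of $\rrcwm$ between $\sqrt2-o(1)$ and the deterministic bound, which leaves open whether randomization helps there.

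\begin{question}\label{q:main}
Is there a strategyproof mechanism with ratio below $\frac4\pi$ in $\R^2$? Is there one whose ratio stays below a constant smaller than $\sqrt{6\sqrt3-8}$ in all dimensions?
\end{question}

We answer both parts positively by randomizing the \emph{rank} that is selected in each coordinate.

\subsection{Our contribution}

\subsubsection{Our results.}
The mechanism $\rrcwq_\delta$ (Algorithm~\ref{alg}) returns, in each coordinate of a random frame, a quantile whose level is uniform in $[\frac12-\delta,\frac12+\delta]$. It is universally strategyproof (Theorem~\ref{thm:sp}).

\begin{enumerate}
\item \textbf{The plane.} With $\delta=\frac1{12}$ the ratio is less than $1.223$ (Theorem~\ref{thm:plane}). By the lower bounds of~\cite{Barak}, this is strictly better than $\rrcwm$ and than every mechanism that returns a reported point.
\item \textbf{All dimensions.} With $\delta=\frac1{18}$ the ratio is less than $1.504$ for every $d$ (Theorem~\ref{thm:Rd}). With the results of~\cite{GJ,Jia} quoted above, this separates randomized from deterministic mechanisms for every sufficiently large $d$.
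\item \textbf{Lower bounds.} No distribution over frames and ranks beats $\frac12+\frac2\pi$ in the plane or $\sqrt2-O(1/d)$ in $\R^d$ (Theorem~\ref{thm:lb}).
\end{enumerate}

\subsubsection{Our techniques.}

\paragraph{Upper bound techniques.}
In the plane we follow~\cite{Barak} in bounding the cost in a fixed frame and then averaging over the frame. That analysis uses $\norm v_2\le\norm v_1$, whose slack is of order $\min\{|v_1|,|v_2|\}$. For the median, the slack can vanish for almost all agents at once. Our output is a random corner of a box bounded by quantiles, and we show that a random corner keeps half of this minimum on average, up to one-dimensional error terms (Lemma~\ref{lem:gain}). The gain outweighs both these errors and the $\ell_1$ cost of leaving the median.

In $\R^d$ we bound each agent's cost by a multiple of her distance to the optimum, plus a sum of per-coordinate charges whose average is nonpositive. This can be seen as a dual form of the agent-by-agent relaxation of Gravin and Jia~\cite{GJ}. The new ingredient is a one-dimensional inequality for a random quantile (Lemma~\ref{lem:1d}), in which each coordinate receives its own scale.

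\paragraph{Lower bound techniques.}
We use two equal clusters, as in~\cite{Barak}, separated in a random direction. An order statistic then picks between the clusters by an independent fair coin in each coordinate.

\subsection{Further Related Work}

\paragraph{Rotated medians.}
Random rotation was suggested by Meir~\cite{Meir} and by Goel and Hann-Caruthers~\cite{GH}. Chan, Lin and Wang~\cite{CLW} obtained the $\frac4\pi$ bound independently of~\cite{Barak}. Medians and rotated medians under the $p$-norm of the agents' costs are studied in~\cite{CLW,Hastings,Song}.

\paragraph{Quantile mechanisms.}
Fixed order statistics are among Moulin's generalized medians~\cite{Moulin}. Their coordinate-wise versions are the percentile mechanisms of Sui, Boutilier and Sandholm~\cite{SBS}. On the line, Aziz et al.~\cite{ALSW} select a uniformly random rank to obtain fairness. Goel and Hann-Caruthers~\cite{GH} and Jia~\cite{Jia} use the corners of the quantile box to show that no \emph{fixed} choice of ranks beats the median. We show that a \emph{random} choice does.

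\section{Conclusion and Future directions}

Random ranks improve the best known ratio in the plane and the best known dimension-free ratio. We do not determine the optimal ratio in either setting. Among distributions over frames and ranks, the optimum lies in $[1.136,1.223]$ in the plane, and in $[\sqrt2,1.504]$ uniformly over dimensions.

The natural target in high dimension is a ratio of $\sqrt2$ for every $d$, and Theorem~\ref{thm:Rd} falls short of it. Barak~\cite{Barak} conjectures that $\rrcwm$ itself attains this ratio. Our bound concerns a different mechanism and leaves that conjecture open. Since our proof in $\R^d$ makes no use of the rotation, combining the two sources of randomness is a natural next step.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:mech} presents the mechanism and proves the two upper bounds. Section~\ref{sec:lb} proves the lower bounds.

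\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Social cost and approximation ratio]
For a profile $P=(p_1,\dots,p_n)$ of points in $\R^d$, let $\SC(P,z)=\sum_i\norm{p_i-z}_2$. The ratio $\alpha(M)$ of a randomized mechanism $M$ is the least $\alpha$ such that $\E[\SC(P,M(P))]\le\alpha\min_z\SC(P,z)$ for all $n$ and $P$.
\end{definition}

\begin{definition}[Universal strategyproofness]
A mechanism is universally strategyproof if, for every outcome of its coins and all reports of the others, no agent can bring the facility closer to her location by misreporting.
\end{definition}

We write $s_+=\max\{s,0\}$. In expectations, $x$ denotes the location of a uniformly random agent, drawn independently of the mechanism's coins. Thus $\SC(P,z)=n\,\E\norm{x-z}_2$.

\begin{definition}[Quantiles]
For $v\in(0,1]$, let $Q_j(v)$ be the $\lceil vn\rceil$-th smallest of the agents' $j$-th coordinates.
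\end{definition}

If $V$ is uniform in $(0,1)$, then $Q_j(V)$ is distributed as $x_j$. Moreover,
\begin{equation}\label{eq:quantile}
Q_j(v)>t\iff v>1-\Pr[x_j>t],\qquad Q_j(v)<t\iff v\le\Pr[x_j<t].
\end{equation}
Duplicating every agent changes neither $Q_j$ nor the distribution of $x$.

\section{Beyond The Median Via Random Quantiles}\label{sec:mech}

\begin{algorithm}[H]
\caption{$\rrcwq_\delta(P)$: Randomly Rotated Coordinate-wise Quantile}\label{alg}
\begin{algorithmic}[1]
\Require Profile $P$ in $\R^d$, parameter $\delta\in(0,\frac12)$.
\State Draw a Haar-uniform $R\in SO(d)$, and let $Q_1,\dots,Q_d$ be the quantile functions of $RP$.
\State Draw $u$ uniformly from $[\frac12-\delta,\frac12]$.
\State For each $j$ independently, set $h_j$ to $Q_j(u)$ or to $Q_j(1-u)$, each with probability $\frac12$.
\State \Return $R^{-1}h$.
\end{algorithmic}
\end{algorithm}

Given $R$, each $h_j$ is distributed as $Q_j(U)$ with $U$ uniform in $[\frac12-\delta,\frac12+\delta]$.

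\paragraph{Intuition.}
Fix the standard frame, and put $k$ agents at $(1,0)$, $k$ agents at $(0,1)$ and one agent at the origin. The lone agent breaks the tie in both coordinates, so $\cwm$ returns the origin and its ratio tends to $\sqrt2$. As shown in~\cite{Barak}, a distant outlier breaks ties in this way in almost every frame.

A random quantile almost never notices a single agent. For large $k$ it returns a nearly uniform corner of the unit square, and two of the four corners are nearly optimal. To control the output, the adversary needs a constant fraction of outliers, and these raise the optimal cost.

\paragraph{The guarantees of $\rrcwq$.}

\begin{thm}\label{thm:sp}
$\rrcwq_\delta$ is anonymous and universally strategyproof.
\end{thm}
\begin{proof}
Anonymity is clear. Fix the coins and all reports but one. A fixed order statistic, as a function of the remaining report, is the projection onto a fixed closed interval (possibly unbounded). So in the rotated frame the output is the projection of the report onto a fixed box. The truthful report yields the point of this box nearest to the agent.
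\end{proof}

In both analyses below we condition on $R$ and work in the rotated coordinates. The mechanism commutes with translations, so we place an optimal facility at the origin.

\subsection{$\R^2$ approximation analysis}

Throughout this subsection $\delta=\frac1{12}$. Set
\[
\ell(v)=\min\{|v_1|,|v_2|\},\qquad \kappa=1-\tfrac1{\sqrt2}\approx0.2929,\qquad \eta=11-\sqrt{120}\approx0.0455,
\]
and note that $(1+\eta)^2=24\eta$.

\begin{thm}\label{thm:plane}
In $\R^2$, \ $\alpha(\rrcwq_{1/12})\le\frac4\pi(1+\eta-\kappa^2)<1.223$.
\end{thm}

The theorem follows from a bound that holds in each frame.

\begin{lem}\label{lem:frame}
For every fixed rotation, \ $\E\norm{x-h}_2\le(1+\eta)\,\E\norm x_1-\kappa\,\E\,\ell(x)$.
\end{lem}

We need two lemmas before proving it. The first concerns two points on opposite sides of a box.

\begin{lem}\label{lem:pair}
Let $K=[A_1,B_1]\times[A_2,B_2]$ and $o\in K$. Let $h_j\in\{A_j,B_j\}$ be chosen by independent fair coins. Let $y,y'\in\R^2$ be such that, for each $j$, one of $y_j,y'_j$ is at most $A_j$ and the other is at least $B_j$. Then
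\[
\E\big[\ell(y-h)+\ell(y'-h)\big]\ge\tfrac12\big(\ell(y-o)+\ell(y'-o)\big).
\]
\end{lem}
\begin{proof}
After reflecting axes, we may assume $y\le A\le B\le y'$ coordinate-wise. For $z\in K$ let $f(z)=\ell(z-y)$ and $g(z)=\ell(y'-z)$. Then $f$ is nondecreasing and $g$ is nonincreasing in each coordinate. Moving $z$ by $(t,t)$ inside $K$ adds $t$ to $f$ and subtracts $t$ from $g$, so it preserves $f+g$.

Let the line through $o$ in direction $(1,1)$ enter $K$ at $z^-$ and leave it at $z^+$. The point $z^-$ lies on the left or bottom edge, and $z^+$ lies on the right or top edge. Hence $A\le z^-\le c$ and $c'\le z^+\le B$ for some $c,c'\in\{(A_1,B_2),(B_1,A_2)\}$. Therefore
\[
2(f+g)(o)=(f+g)(z^-)+(f+g)(z^+)\le f(c)+g(A)+f(B)+g(c').
\]
The right side consists of four of the eight nonnegative terms in the sum of $f+g$ over the four outcomes of the coins. That sum is $4\,\E[(f+g)(h)]$.
\end{proof}

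Say that a number $s$ is \emph{beyond} $t\ne0$ if $s>t>0$ or $s<t<0$. Let $F_j(t)$ be the probability that $x_j$ is beyond $t$. By \eqref{eq:quantile}, $h_j$ is beyond $t$ with probability
\[
G_j(t)=\min\Big\{1,\ \big(\tfrac12+6(F_j(t)-\tfrac12)\big)_+\Big\}.
\]
The distance between two numbers is the measure of the set of $t$ that exactly one of them is beyond. Since $x$ and $h$ are independent,
\begin{equation}\label{eq:cuts}
\E|x_j|=\int_\R F_j\,dt,\qquad \E|x_j-h_j|=\int_\R\big(F_j+G_j(1-2F_j)\big)\,dt.
\end{equation}

\begin{lem}\label{lem:gain}
For every fixed rotation,
\[
2\,\E\,\ell(x-h)\ \ge\ \E\,\ell(x)-\sum_{j=1}^2\int_\R\Big((F_j-\tfrac12)_++(G_j-\tfrac12)_+\Big)\,dt.
\]
\end{lem}
\begin{proof}
By duplicating the agents, assume that $n$ is even. In each coordinate, sort the agents, breaking ties arbitrarily. Call the first $n/2$ \emph{low} and the rest \emph{high}. There are as many (high, high) agents as (low, low) agents, and as many (high, low) agents as (low, high) agents. So the agents can be split into pairs with opposite labels in both coordinates.

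Fix $u$. Let $A_j=Q_j(u)$ and $B_j=Q_j(1-u)$, and let $o_j$ be the point of $[A_j,B_j]$ nearest to $0$. In coordinate $j$, high agents have $x_j\ge A_j$ and low agents have $x_j\le B_j$. Define
\[
\hat x_j=\begin{cases}\max\{x_j,B_j\}&\text{if the agent is high in coordinate }j,\\ \min\{x_j,A_j\}&\text{if the agent is low in coordinate }j.\end{cases}
\]
If $\hat x_j\ne x_j$, then $x_j\in[A_j,B_j]$ and $\hat x_j$ is an endpoint of this interval. In that case, for every $c\ge0$,
\[
\min\{x_j-A_j,c\}+\min\{B_j-x_j,c\}\ge\min\{B_j-A_j,c\}.
\]
Thus replacing $x_j$ by $\hat x_j$, one coordinate at a time, does not increase the expectation of $\ell(x-h)$ over the two coins. After the replacement, every pair satisfies the hypothesis of Lemma~\ref{lem:pair}. Averaging over the pairs gives
\begin{equation}\label{eq:given-u}
2\,\E[\ell(x-h)\mid u]\ \ge\ \E_x\,\ell(\hat x-o)\ \ge\ \E_x\,\ell(x)-\sum_{j=1}^2\E_x\,e_j,
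\qquad e_j:=\big(|x_j|-|\hat x_j-o_j|\big)_+ .
\end{equation}

To bound $e_j$, call an agent \emph{misplaced} if she is low with $x_j>0$ or high with $x_j<0$. For misplaced agents we use $e_j\le|x_j|$. For the other agents there are three cases.
\begin{itemize}
\item If $o_j=0$, then $|\hat x_j|\ge|x_j|$, so $e_j=0$.
\item If $o_j=A_j>0$, a low agent has $\hat x_j=x_j\le0$, so $e_j=0$. A high agent has $\hat x_j\ge x_j\ge A_j$, so $e_j\le|o_j|$.
\item If $o_j=B_j<0$, then symmetrically $e_j=0$ for high agents and $e_j\le|o_j|$ for low agents.
\end{itemize}
The fraction of agents who are misplaced and beyond $t$ is $(F_j(t)-\frac12)_+$. Hence
\[
\E_x\,e_j\le\int_\R(F_j-\tfrac12)_+\,dt+\tfrac12|o_j|.
\]
By \eqref{eq:quantile}, $o_j$ is beyond $t$ with probability $\Pr[u>1-F_j(t)]=(2G_j(t)-1)_+$. So $\frac12\E|o_j|=\int_\R(G_j-\frac12)_+\,dt$. Taking the expectation of \eqref{eq:given-u} over $u$ completes the proof.
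\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
By convexity, $\sqrt{1+s^2}\le1+(\sqrt2-1)s$ for $s\in[0,1]$. Equivalently, $\norm v_2\le\norm v_1-2\kappa\,\ell(v)$ for all $v\in\R^2$. Apply this to $v=x-h$ and use \eqref{eq:cuts} and Lemma~\ref{lem:gain}. It then suffices to show, for $F=F_j(t)$ and $G=G_j(t)$, that
\begin{equation}\label{eq:scalar}
G(1-2F)+\kappa\Big((F-\tfrac12)_++(G-\tfrac12)_+\Big)\le\eta F.
\end{equation}
For every real $\varepsilon$ we have
\begin{equation}\label{eq:quad}
(1+\eta)\varepsilon-12\varepsilon^2\le\frac{(1+\eta)^2}{48}=\frac\eta2.
\end{equation}
We check \eqref{eq:scalar} on four ranges.
\begin{itemize}
\item If $F\le\frac5{12}$, then $G=0$ and the left side is $0$.
\item If $F=\frac12-\varepsilon$ with $0\le\varepsilon\le\frac1{12}$, the left side is $\varepsilon-12\varepsilon^2$, and \eqref{eq:scalar} is exactly \eqref{eq:quad}.
\item If $F=\frac12+\varepsilon$ with $0\le\varepsilon\le\frac1{12}$, the left side is $(7\kappa-1)\varepsilon-12\varepsilon^2$. Since $7\kappa-1<1.06<1+2\eta$, \eqref{eq:scalar} follows from \eqref{eq:quad}.
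\item If $F\ge\frac7{12}$, then $G=1$. The left side decreases in $F$ and the right side increases, so the case $F=\frac7{12}$ suffices.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For a fixed $v\in\R^2$ and a uniform rotation $R$,
\[
\E\norm{Rv}_1=\frac{4\norm v_2}\pi\int_0^{\pi/4}(\cos\theta+\sin\theta)\,d\theta=\frac4\pi\norm v_2,
\qquad
\E\,\ell(Rv)=\frac{4\norm v_2}\pi\int_0^{\pi/4}\sin\theta\,d\theta=\frac{4\kappa}\pi\norm v_2 .
\]
Averaging Lemma~\ref{lem:frame} over $R$ bounds the ratio by $\frac4\pi(1+\eta-\kappa^2)\approx1.2220$.
\end{proof}

\subsection{$\R^d$ approximation analysis}

Throughout this subsection $\delta=\frac1{18}$.

\begin{thm}\label{thm:Rd}
For every $d$, \ $\alpha(\rrcwq_{1/18})\le\Lambda:=\sqrt{5857/2592}<1.504$. The bound holds for every fixed rotation $R$.
\end{thm}

In particular the rotation can be omitted, and the mechanism then runs in time $O(nd)$. The main step is the following one-dimensional statement.

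\begin{lem}\label{lem:1d}
Let $Q:(0,1)\to\R$ be bounded and nondecreasing. Let $X=Q(V)$ and $H=Q(U)$, where $V$ is uniform in $(0,1)$ and $U$ is uniform in $[\frac49,\frac59]$. There are a number $\omega\ge0$ and a function $\psi:\R\to\R$ such that:
\begin{enumerate}
\item[(i)] $\E\,\psi(X)\le0$;
\item[(ii)] $\psi(y)\ge-\frac{49}{32}\omega^2$ for all $y$;
\item[(iii)] $\psi(y)\ge\omega^2+\E(y-H)^2-\frac32\big(\rho\,\omega^2+y^2/\rho\big)$ for all $y$ and all $\rho\in(0,\frac98]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu$ and $\sigma^2$ be the mean and variance of $H$. Replacing $Q(v)$ by $-Q(1-v)$ if needed, assume $\mu\ge0$. Put
\[
b=Q(\tfrac59)\ge\mu,\qquad a=\big(-Q(\tfrac49)\big)_+,\qquad W=a+b,
\]
so that $H\in[-a,b]$. If $W=0$, then $H=0$, and we can take $\omega=0$ and $\psi=0$. Otherwise let $\omega=\frac23(W+\mu)$. The statement is homogeneous, so we rescale to make $\omega=1$. Then
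\begin{equation}\label{eq:scale}
W+\mu=\tfrac32,\qquad 0\le\mu\le b\le W,\qquad \tfrac34\le W\le\tfrac32 .
\end{equation}
Let $p=b-\mu$ and $q=\mu+a$, so that $p+q=W$. Let $\tau=\max\{\sigma^2,\mu p\}$. From $\E[(b-H)(H+a)]\ge0$ we get $\sigma^2\le pq$, and hence $\sigma^2\le\tau\le pq$. Write $\bar y$ for the point of $[-a,b]$ nearest to $y$, and define
\[
\psi(y)=1+\tau+(\bar y-\mu)^2-3|\bar y| .
\]

\emph{Proof of (i).} If $V\ge\frac59$, then $\psi(X)=\psi(b)$. If $V\le\frac49$, then $\psi(X)\le\psi(-a)$. Indeed, this is an equality when $Q(\frac49)\le0$. Otherwise $a=0$, and $\psi$ is nonincreasing on $[0,b]$ because $b\le\frac32$. Therefore
\begin{equation}\label{eq:blocks}
\E\,\psi(X)\le\tfrac49\big(\psi(b)+\psi(-a)\big)+\tfrac19\E\,\psi(H)
=1+\tau+\tfrac49(p^2+q^2-3W)+\tfrac19\big(\sigma^2-3\,\E|H|\big).
\end{equation}
For $y\in[-a,b]$ we have $W|y|\ge2y^2-(b-a)y$. Taking expectations gives $W\,\E|H|\ge2\sigma^2+\mu(q-p)$. Also $W\,\E|H|\ge W\mu=2\mu p+\mu(q-p)$. Together these give
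\[
W\,\E|H|\ge2\tau+\mu(q-p).
\]
Substituting this and $\sigma^2\le\tau$ into \eqref{eq:blocks},
\[
\E\,\psi(X)\le1+\tfrac49(p^2+q^2)-\tfrac43W+\Big(\frac{10}9-\frac2{3W}\Big)\tau-\frac{\mu(q-p)}{3W}.
\]
The coefficient of $\tau$ is positive since $W\ge\frac34$, so we may replace $\tau$ by $pq$. We have $p^2+q^2=W^2-2pq$, and $1-\frac43W+\frac49W^2=\frac49\mu^2$ by \eqref{eq:scale}. Hence
\[
\E\,\psi(X)\le\tfrac49\mu^2+\tfrac29pq-\frac{2pq+\mu(q-p)}{3W}.
\]
Multiply by $\frac92W$, and use $\frac32=W+\mu$ and $W=p+q$:
\begin{align*}
\tfrac92W\,\E\,\psi(X)&\le2W\mu^2+Wpq-(W+\mu)\big(2pq+\mu(q-p)\big)\\
&=(3p+q)\mu^2+(p^2-2pq-q^2)\mu-pqW\\
&=(\mu-q)\big((3p+q)\mu+pW\big).
\end{align*}
This is nonpositive because $\mu-q=-a\le0$.

\emph{Proof of (ii).} It is enough to consider $y\in[-a,b]$. If $y\le0$, then $\psi(y)\ge1+y^2-3|y|\ge-\frac54$. If $0\le y\le b$, then $\tau\ge\mu(y-\mu)$, and $\mu\le\frac32-y$ by \eqref{eq:scale}. So
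\[
\psi(y)\ge1+y(y-\mu)-3y\ge1+2y^2-\tfrac92y\ge-\tfrac{49}{32}.
\]

\emph{Proof of (iii).} Fix $\rho\in(0,\frac98]$ and let $c=\frac3{2\rho}-1\ge\frac13$. Since $\E(y-H)^2\le(y-\mu)^2+\tau$, it suffices to show $\varphi\le\psi$, where
\[
\varphi(y)=1+\tau+(y-\mu)^2-\tfrac32\big(\rho+y^2/\rho\big)=\varphi(0)-2\mu y-cy^2 .
\]
On $[-a,b]$ this holds because $\rho+y^2/\rho\ge2|y|$. For $y>b$ it holds because $\varphi$ decreases on $[0,\infty)$, while $\psi(y)=\psi(b)$. For $y=-a-s$ with $s>0$, we have $\psi(y)=\psi(-a)$ and
\[
\varphi(y)-\varphi(-a)=2(\mu-ca)s-cs^2\le\frac{(\mu-ca)_+^2}{c},
\qquad
\psi(-a)-\varphi(-a)=\frac{\big(\frac32-(1+c)a\big)^2}{1+c}.
\]
If $\mu\le ca$, we are done. Otherwise, $\frac32=a+b+\mu\ge a+2\mu$ gives $\frac32-(1+c)a\ge2(\mu-ca)>0$. Since $c\ge\frac13$ implies $\frac4{1+c}\ge\frac1c$, we again get $\varphi(y)\le\psi(-a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rd}]
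Fix $R$, and apply Lemma~\ref{lem:1d} to each $Q_j$ to obtain $\omega_j$ and $\psi_j$. In that construction, $\omega_j=0$ only if $h_j=0$ almost surely. So if all $\omega_j$ vanish, the output is optimal. Otherwise, rescale the instance so that $\sum_j\omega_j^2=1$.

For an agent at $x$, let
\[
r=\norm x_2,\qquad D=\big(\E_h\norm{x-h}_2^2\big)^{1/2},\qquad \Psi=\sum_j\psi_j(x_j).
\]
Summing (ii) and (iii) over the coordinates gives
\begin{equation}\label{eq:Psi}
\Psi\ge-\tfrac{49}{32},\qquad\Psi\ge1+D^2-\tfrac32\big(\rho+r^2/\rho\big)\quad\text{for all }\rho\in(0,\tfrac98].
\end{equation}

\begin{clm}\label{clm:agent}
For every agent, $\Psi\ge2D-2\Lambda r$.
\end{clm}
\begin{proof}
Note that $\Lambda>1.503$. Let $K=\frac43r^2-\frac{27}{32}$. There are three cases.

If $r\le\frac98$, take $\rho=r$ in \eqref{eq:Psi}, or let $\rho\to0$ if $r=0$. This gives $\Psi\ge1+D^2-3r\ge2D-3r$.

If $r>\frac98$ and $K<1$, then $r<1.18$. Taking $\rho=\frac98$ gives $\Psi\ge2D-3r-\frac43(r-\frac98)^2$. This suffices, because $\frac43(r-\frac98)^2<0.005<2(\Lambda-\frac32)r$.

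If $K\ge1$, taking $\rho=\frac98$ gives $\Psi+\frac{49}{32}\ge D^2-K$. The left side is nonnegative by \eqref{eq:Psi}, and $\sqrt K\ge1$, so
\[
\Psi+\tfrac{49}{32}\ \ge\ \frac{D^2-K}{\sqrt K}\ \ge\ 2D-2\sqrt K .
\]
Thus $\Psi\ge2D-2(\sqrt K+\frac{49}{64})$. By the Cauchy--Schwarz inequality,
\[
\Big(\sqrt K+\frac{49}{64}\Big)^2\le\Big(K+\frac{27}{32}\Big)\Big(1+\frac{32}{27}\Big(\frac{49}{64}\Big)^2\Big)=\frac43r^2\cdot\frac{5857}{3456}=\Lambda^2r^2.\qedhere
\]
\end{proof}

By Jensen's inequality, an agent's expected cost is at most $D$. Averaging Claim~\ref{clm:agent} over the agents and using (i) in each coordinate,
\[
\E\norm{x-h}_2\le\E_x\,D\le\Lambda\,\E\norm x_2+\tfrac12\sum_j\E\,\psi_j(x_j)\le\Lambda\,\E\norm x_2.\qedhere
\]
\end{proof}

\section{The Limitation Of Random Order Statistic Mechanisms}\label{sec:lb}

We finish by bounding what any other distribution over frames and ranks could achieve.

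\begin{definition}[Random order statistic mechanism]
Such a mechanism draws an orthonormal frame and ranks $k_1,\dots,k_d\in\{1,\dots,n\}$ from a distribution that depends only on $n$ and $d$. In coordinate $j$ of that frame, it returns the $k_j$-th smallest report.
\end{definition}

This class contains $\cwm$, $\rrcwm$ and $\rrcwq_\delta$.

\begin{thm}\label{thm:lb}
Every random order statistic mechanism has ratio at least $\frac12+\frac2\pi$ in $\R^2$, and at least $\sqrt2-\frac{3(\sqrt2-1)}{d+2}$ in $\R^d$.
\end{thm}
\begin{proof}
Let $n$ be even and let $v$ be a uniformly random unit vector. Place $n/2$ agents at $0$ and $n/2$ agents at $v$, so the optimal cost is $n/2$. It suffices to prove the bounds in expectation over $v$ for each fixed frame and fixed ranks.

The output has $h_j=\min\{0,v_j\}$ if $k_j\le n/2$, and $h_j=\max\{0,v_j\}$ otherwise. The signs of the $v_j$ are independent fair coins, and they are independent of $(|v_1|,\dots,|v_d|)$. So $J=\{j:h_j=v_j\}$ is a uniformly random subset of the coordinates, independent of these absolute values. With $S=\sum_{j\in J}v_j^2$, the ratio on this instance is $\sqrt S+\sqrt{1-S}$.

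For $d=2$, the ratio is $\norm v_1$ when $|J|=1$, and it is $1$ otherwise. Its expectation is $\frac12\cdot\frac4\pi+\frac12$.

For general $d$, let $T=2S-1$. This is a sum of the $v_j^2$ with independent fair signs, so $\E\,T^2=\sum_j\E\,v_j^4=\frac3{d+2}$. Finally,
\[
\sqrt S+\sqrt{1-S}=\sqrt{1+\sqrt{1-T^2}}\ \ge\ \sqrt{2-T^2}\ \ge\ \sqrt2-(\sqrt2-1)T^2,
\]
where the last step uses the concavity of $s\mapsto\sqrt{2-s}$ on $[0,1]$. Taking expectations completes the proof.
\end{proof}

\end{document}
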